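\documentclass[preprint]{elsarticle}

\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\setenumerate[1]{label=\rm(\it{\roman{*}}\rm),leftmargin=*}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Ex-ante and Ex-post Fairness Are Incompatible\\ under Category Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that under category (partition matroid) constraints, there may be no ex-ante envy-free lottery over allocations that are envy-free up to one good (EF1), even when utilities are additive. Each of the two properties can be achieved on its own under these constraints, and the two can be achieved together when there are no constraints. The impossibility persists if EF1 is weakened to $\alpha$-EF1 for an arbitrarily small $\alpha>0$. It holds for every number $n\geq 4$ of agents, with $n+1$ goods and two categories, and neither of these two numbers can be lowered. As a consequence, ex-ante envy-freeness, ex-post $\alpha$-EF1, and non-wastefulness are incompatible for gross substitutes utilities, even without constraints. We also obtain impossibility results for chores, for goods that arrive over time, and for goods with market values.
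\end{abstract}

\maketitle

\section{Introduction}

Many allocation problems limit how many items of one kind a person may receive. A student can take only one course in a time slot, and a household can be given only one apartment. Such limits are modelled by \emph{category constraints}: the goods are partitioned into categories, and each category has a cap that applies to every agent. In this paper, we ask whether a lottery that respects the caps can be fair both before and after it is drawn.

Suppose that two agents are to receive one office and one parking space each. Both strictly prefer the same office and the same parking space. Tossing a separate coin for each category removes all envy in expectation, but half of the time one agent wins both tosses. A better lottery tosses a single coin and gives the better office to the winner and the better parking space to the loser. The expected utilities are unchanged, and any realized envy now disappears once a single good is removed from the envied bundle. That is, the outcome is envy-free up to one good (EF1)~\citep{LMMS04,Budi11}. One may hope that the categories can always be coordinated in some such way.

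Two well-known theorems support this hope. \citet{BiBa18} proved that for additive utilities, an EF1 allocation exists under any category constraints. \citet{FSV20} proved that without constraints, there is an ex-ante envy-free lottery over EF1 allocations. \citet{Aziz20} showed that the outcome of the probabilistic serial rule~\citep{BoMo01} can be implemented by such a lottery (see also the joint journal version~\citep{AFSV24}). The latter guarantee was recently extended to arbitrary mixtures of goods and chores~\citep{ABL+26}.

Much less is known when there are constraints. The closest work is that of \citet{CES25a}. They considered goods with copies, the special case in which the goods in a category are identical and all caps are one. They obtained lotteries that are ex-ante envy-free and Pareto optimal and that satisfy a relaxation of EF1 ex post. Category constraints are also a special case of submodular utilities if goods may be wasted. For the larger class of subadditive utilities, \citet{FMNP24} combined ex-post EF1 with a factor $1/2$ approximation of ex-ante envy-freeness. Known impossibility results for exact ex-ante envy-freeness ask for more than EF1 and envy-freeness, for instance for Pareto optimality~\citep{FSV20,Aziz20,Aziz26} or for fairness under all utilities consistent with the agents' rankings~\citep{ABL+26}. As far as we know, the following basic question has remained open.
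\begin{quote}
\emph{For additive utilities under category constraints, is there always a lottery that is ex-ante envy-free and ex-post EF1?}
\end{quote}

We answer the question in the negative, and we show that no multiplicative relaxation of EF1 changes the answer. For every $n\geq 4$ and every $\alpha\in(0,1]$, we give an instance with $n$ agents, $n+1$ goods, and two categories in which no lottery over $\alpha$-EF1 allocations is ex-ante envy-free (Theorem~\ref{th:main}). All utilities in the instance are strictly positive, and no efficiency property is imposed beyond allocating every good. Since category constraints are partition matroids, the result also settles the question for laminar, base-orderable, and general matroid constraints.

The construction has consequences for settings that have no explicit constraints. In particular, the theorem of \citet{FSV20} does not extend from additive to gross substitutes utilities if goods may not be wasted (Theorem~\ref{th:gs}). We also show that the counterexample has the smallest possible numbers of goods and categories, and that none exists for two agents (Theorem~\ref{th:pos}). The case of exactly three agents is not resolved here.

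\section{Preliminaries}

An instance consists of a set $N=\{1,\ldots,n\}$ of agents, a set $O$ of $m$ goods, and a utility function $u_i$ for each agent $i$. Unless we say otherwise, utilities are non-negative and additive: $u_i(S)=\sum_{o\in S}u_i(o)$ for all $S\subseteq O$. The goods are partitioned into categories $C_1,\ldots,C_c$. Category $C_t$ has an integer cap $k_t$ with $|C_t|\leq nk_t$.

An \emph{allocation} is a partition $A=(A_1,\ldots,A_n)$ of $O$ such that $|A_i\cap C_t|\leq k_t$ for all $i$ and $t$. We require that all goods are allocated, since otherwise the empty allocation would be trivially fair. It is equivalent to require that no unallocated good can be added to any bundle without exceeding a cap. A \emph{lottery} is a probability distribution over allocations.

\paragraph{Fairness Properties}

For $\alpha\in(0,1]$, an allocation $A$ is \emph{$\alpha$-EF1} if for all $i,j\in N$ with $A_j\neq\emptyset$, there is an $o\in A_j$ such that
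\[
u_i(A_i)\geq \alpha\, u_i(A_j\setminus\{o\}).
\]
It is \emph{EF1} if it is $1$-EF1. It is \emph{EF$k$} if for all $i,j\in N$, there is an $S\subseteq A_j$ with $|S|\leq k$ such that $u_i(A_i)\geq u_i(A_j\setminus S)$. A lottery has one of these properties \emph{ex post} if every allocation in its support has it.

For $\beta\in(0,1]$, a lottery is \emph{ex-ante $\beta$-EF} if
\[
\E[u_i(A_i)]\geq\beta\,\E[u_i(A_j)]\quad\text{for all } i,j\in N.
\]
It is \emph{ex-ante envy-free (EF)} if it is ex-ante $1$-EF.

\medskip

An ex-ante EF lottery always exists: take any allocation and permute its bundles uniformly at random. An ex-post EF1 lottery always exists by the theorem of \citet{BiBa18}.

\section{The Impossibility Result}\label{sec:main}

In this section, we construct the counterexample. We first describe its $\alpha$-EF1 allocations, and then show that no mixture of them is envy-free.

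\paragraph{The Instance}

Fix $n\geq 4$ and $\alpha\in(0,1]$, and let
\[
K=16n,\qquad \eta=\alpha/2.
\]
The instance $I(n,\alpha)$ has two categories, $C=\{f_1,\ldots,f_{n-2},e,z\}$ and $\{b\}$, each with cap one. The utilities are as follows.

\begin{center}
\setlength{\tabcolsep}{8pt}
\begin{tabular}{ccccc}
 & $b$ & $f_1,\ldots,f_{n-2}$ & $e$ & $z$\\
\midrule
$1$ & $K+1$ & $K+\eta$ & $K-1+\eta$ & $\eta$\\
$2$ & $4$ & $3+\eta$ & $1+\eta$ & $\eta$\\
$3$ & $K$ & $\eta$ & $1$ & $\eta^2$\\
$4,\ldots,n$ & $K$ & $1$ & $\eta^2$ & $\eta$\\
\end{tabular}
\end{center}

We call $f_1,\ldots,f_{n-2}$ the $f$-goods. Since $|C|=n$, every allocation gives each agent exactly one good of $C$, and one agent additionally gets $b$. Every agent strictly prefers $b$ to each good of $C$.

\begin{lemma}\label{lem:types}
Every $\alpha$-EF1 allocation of $I(n,\alpha)$ is of one of two types.
\begin{description}
\item[Type I.] The agent who gets $b$ also gets $z$, and $e$ goes to one of the agents $1,2,3$.
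\item[Type II.] Agent $3$ gets $b$ and $e$, and $z$ goes to one of the agents $4,\ldots,n$.
\end{description}
\end{lemma}

\begin{proof}
Let $h$ be the agent who gets $b$, and write $A_h=\{a,b\}$. Consider an agent $i\neq h$, and write $A_i=\{x\}$. Since $u_i(b)>u_i(a)$, the $\alpha$-EF1 condition of $i$ towards $h$ says that
\begin{equation}\label{eq:accept}
u_i(x)\geq\alpha\,u_i(a).
\end{equation}
We use $\eta<\alpha$ throughout, and distinguish three cases.

Suppose that $a$ is an $f$-good. Then $z$ goes to some agent $i\neq h$. If $i=3$, then $u_i(z)=\eta^2<\alpha\eta=\alpha u_i(a)$. If $i\neq 3$, then $u_i(z)=\eta<\alpha\leq\alpha u_i(a)$. Both contradict~\eqref{eq:accept}, so this case does not occur.

Suppose that $a=z$. Every agent $i\geq 4$ has $u_i(e)=\eta^2<\alpha\eta=\alpha u_i(z)$. By~\eqref{eq:accept}, none of these agents gets $e$. The allocation is of type~I.

Suppose that $a=e$. Every agent $i\leq 3$ has $u_i(z)\leq\eta<\alpha\leq\alpha u_i(e)$. By~\eqref{eq:accept}, $z$ goes to one of the agents $4,\ldots,n$. If $h\neq 3$, then agent $3$ gets an $f$-good, which is worth $\eta<\alpha=\alpha u_3(e)$ to her. This contradicts~\eqref{eq:accept}. Hence $h=3$, and the allocation is of type~II.
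\end{proof}

Before giving the formal argument, we describe the role of each agent. Agent~$3$ cares almost only about $b$, so she must get it with probability about $1/n$ or more. If she gets it in a type~II allocation, then she holds a bundle that agent~$1$ values very highly. Agent~$1$ tolerates this only with a small probability. If agent~$3$ gets $b$ in a type~I allocation, then agent $1$ or agent $2$ is left with $e$ instead of an $f$-good. The loss is slight for agent~$1$, but she insists that agent~$2$ shares it. The loss is large for agent~$2$, who then envies agent~$4$.

One could try to remove these envies by adjusting the probabilities with which the agents get $b$. These probabilities act as payments, and they cancel when we add the envy inequalities around the cycle $1\to2\to4\to1$. Summing around a cycle is the standard way to rule out envy-free payments~\citep{HaSh19}.

\begin{theorem}\label{th:main}
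For every $n\geq4$ and every $\alpha\in(0,1]$, no lottery for $I(n,\alpha)$ is both ex-ante EF and ex-post $\alpha$-EF1. The statement remains true if ex-ante EF is weakened to ex-ante $\bigl(1-\frac{1}{300n^2}\bigr)$-EF.
\end{theorem}

\begin{proof}
Consider any lottery over $\alpha$-EF1 allocations. Let
\[
U_i(j)=\E[u_i(A_j)],\qquad \varepsilon=\max_{i,j\in N}\bigl(U_i(j)-U_i(i)\bigr)\geq 0.
\]
We will show that $\varepsilon>1/(8n)$.

Let $q_j$, $y_j$, and $s_j$ be the probabilities that agent $j$ gets $b$, $e$, and $z$, respectively. Let $\varphi$ be the probability of a type~II allocation. Lemma~\ref{lem:types} gives
\begin{equation}\label{eq:marginals}
s_1=q_1,\qquad s_2=q_2,\qquad s_3=q_3-\varphi,\qquad s_4\leq q_4+\varphi,\qquad y_4=0.
\end{equation}
With probability $q_3-\varphi$, agent $3$ gets $b$ in a type~I allocation. In that event she holds $z$, so $e$ goes to agent $1$ or agent $2$. Therefore
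\begin{equation}\label{eq:forced}
y_1+y_2\geq q_3-\varphi.
\end{equation}
Each bundle contains exactly one good of $C$. Hence, for every $j\in N$,
\begin{align}
U_1(j)&=(K+\eta)+(K+1)q_j-Ks_j-y_j,\label{eq:U1}\\
U_2(j)&=(3+\eta)+4q_j-3s_j-2y_j.\label{eq:U2}
\end{align}
Agents $3$ and $4$ value each good of $C$ at most $1$. So for $i\in\{3,4\}$, we have $Kq_j\leq U_i(j)$ and $U_i(i)\leq Kq_i+1$, and thus
\begin{equation}\label{eq:money}
q_j-q_i\leq\frac{1+\varepsilon}{K}\qquad\text{for } i\in\{3,4\}\text{ and } j\in N.
\end{equation}

Firstly, we bound $q_3$ from below. Some agent $j$ has $q_j\geq 1/n=16/K$. By~\eqref{eq:money} with $i=3$,
\begin{equation}\label{eq:lower}
q_3\geq\frac{15-\varepsilon}{K}.
\end{equation}

Secondly, we bound $\varphi$ from above. By \eqref{eq:marginals} and \eqref{eq:U1},
\[
\varepsilon\geq U_1(3)-U_1(1)=(q_3+K\varphi-y_3)-(q_1-y_1)\geq K\varphi-2.
\]
It follows that
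\begin{equation}\label{eq:phi}
\varphi\leq\frac{2+\varepsilon}{K}.
\end{equation}

Thirdly, we consider the cycle $1\to2\to4\to1$. By \eqref{eq:marginals} and \eqref{eq:U1}--\eqref{eq:money},
\begin{align*}
(q_2-y_2)-(q_1-y_1)&=U_1(2)-U_1(1)\leq\varepsilon,\\
(q_4-3\varphi)-(q_2-2y_2)&\leq U_2(4)-U_2(2)\leq\varepsilon,\\
q_1-q_4&\leq\frac{1+\varepsilon}{K}.
\end{align*}
Adding the three inequalities cancels $q_1$, $q_2$, and $q_4$, and leaves
\[
y_1+y_2-3\varphi\leq2\varepsilon+\frac{1+\varepsilon}{K}.
\]
Together with \eqref{eq:forced} and \eqref{eq:phi}, this gives
\begin{equation}\label{eq:upper}
q_3\leq4\varphi+2\varepsilon+\frac{1+\varepsilon}{K}\leq\frac{9+5\varepsilon}{K}+2\varepsilon.
\end{equation}

Comparing \eqref{eq:lower} with \eqref{eq:upper}, we obtain $6/K\leq\varepsilon\,(2+6/K)$. Since $2+6/K<3$, we conclude that $\varepsilon>2/K=1/(8n)$. In particular, the lottery is not ex-ante EF.

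Finally, no bundle is worth more than $2K+2\leq33n$ to any agent. If the lottery were ex-ante $\bigl(1-\frac{1}{300n^2}\bigr)$-EF, then we would have
\[
\varepsilon\leq\frac{33n}{300n^2}<\frac{1}{8n},
\]
which is a contradiction.
\end{proof}

\begin{example}
Multiplying one agent's utilities by a positive constant affects none of the fairness properties. After such a rescaling, $I(4,1)$ is the following instance.
\begin{center}
\setlength{\tabcolsep}{8pt}
\begin{tabular}{cccccc}
 & $b$ & $f_1$ & $f_2$ & $e$ & $z$\\
\midrule
$1$ & $130$ & $129$ & $129$ & $127$ & $1$\\
$2$ & $8$ & $7$ & $7$ & $3$ & $1$\\
$3$ & $256$ & $2$ & $2$ & $4$ & $1$\\
$4$ & $256$ & $4$ & $4$ & $1$ & $2$\\
\end{tabular}
\end{center}
The only constraint is that no agent gets two of the goods $f_1,f_2,e,z$. There are several EF1 allocations, such as $(\{z,b\},\{f_1\},\{e\},\{f_2\})$ and $(\{f_1\},\{f_2\},\{e,b\},\{z\})$. By Theorem~\ref{th:main}, every lottery over the EF1 allocations leaves some agent envious in expectation.
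\end{example}

\begin{remark}
Add $n-1$ goods of utility zero to the category of $b$. Then every agent gets exactly one good from each of the two categories. Deleting the added goods from an $\alpha$-EF1 allocation leaves an $\alpha$-EF1 allocation of $I(n,\alpha)$ with the same utilities. Hence Theorem~\ref{th:main} also holds when $n$ offices and $n$ parking spaces are to be assigned to $n$ agents.
\end{remark}

\section{Further Impossibility Results}

In Theorem~\ref{th:main}, the only purpose of the constraint is to give each agent one good of $C$. Other natural requirements have the same effect. Theorems~\ref{th:gs} and~\ref{th:time} concern settings without caps.

\paragraph{Non-additive Utilities}

For monotone utilities, we allow goods to remain unallocated. Following \citet{BCEZ19}, a good is \emph{wasted} if it has positive marginal utility for an agent who does not hold it, while it is either unallocated or has zero marginal utility for its holder. An allocation is \emph{non-wasteful} if no good is wasted. This requirement is much weaker than Pareto optimality. For example, every complete allocation satisfies it when utilities are additive and strictly positive.

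A sum of unit-demand utility functions over disjoint sets of goods is an \emph{assignment} (OXS) utility function. Such functions are gross substitutes, and hence submodular~\citep{LLN06}.

\begin{theorem}\label{th:gs}
For every $n\geq4$ and $\alpha\in(0,1]$, there is an unconstrained instance with $n$ agents, $n+1$ goods, and assignment utilities in which no lottery is ex-ante EF, ex-post $\alpha$-EF1, and ex-post non-wasteful.
\end{theorem}

\begin{proof}
Take the goods and the utilities $u_i$ of $I(n,\alpha)$, and define
\[
w_i(S)=u_i(S\cap\{b\})+\max_{o\in S\cap C}u_i(o),
\]
where the maximum over the empty set is zero. Each $w_i$ is an assignment utility function.

Consider a non-wasteful allocation for these utilities. The good $b$ is allocated, because its marginal utility is always positive. Suppose that some agent $i$ gets no good of $C$. Since $|C|=n$, either a good of $C$ is unallocated, or another agent holds at least two goods of $C$. In the latter case, her least valuable good of $C$ has zero marginal utility for her. In both cases, the good in question has positive marginal utility for $i$, so it is wasted.

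Hence every agent gets exactly one good of $C$, and we have an allocation of $I(n,\alpha)$. The functions $w_i$ and $u_i$ agree on all bundles of such an allocation and on all their subsets. The claim now follows from Theorem~\ref{th:main}.
\end{proof}

\paragraph{Arrivals over Time and Market Values}

We next consider two strengthenings of EF1 for additive utilities. In temporal fair division~\citep{HPPZ19,CES25b}, goods arrive over several days, and the allocation made so far must be fair at the end of each day. In fair division with market values~\citep{BLL+23,BELS25}, the allocation must also be EF1 with respect to one additional utility function that is common to all agents. In the latter model, a deterministic allocation satisfying both versions of EF1 always exists~\citep{BLL+23,BELS25}.

\begin{theorem}\label{th:time}
Let $n\geq4$ and $\alpha\in(0,1]$. For additive utilities without constraints, ex-ante EF of the final allocation is incompatible with each of the following ex-post requirements:
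\begin{enumerate}
\item the allocation is $\alpha$-EF1 at the end of each day, even if there are only two days and all goods are known in advance;
\item the allocation is $\alpha$-EF1 for the agents' utilities and EF1 for the market values.
\end{enumerate}
\end{theorem}

\begin{proof}
Take the goods and utilities of $I(n,\alpha)$, and drop the caps. If some agent gets no good of $C$, then another agent gets at least two.

For~(i), let the goods of $C$ arrive on the first day and $b$ on the second. As all utilities are positive, an agent with nothing violates $\alpha$-EF1 towards an agent with two goods. So each agent gets exactly one good on the first day.

For~(ii), let each good of $C$ have market value one, and let $b$ have market value zero. EF1 for the market values again forces each agent to get exactly one good of $C$.

In both cases, the final allocation is an $\alpha$-EF1 allocation of $I(n,\alpha)$, and Theorem~\ref{th:main} applies.
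\end{proof}

\paragraph{Chores}

For chores, each agent $i$ has an additive cost function $d_i$. An allocation is EF1 if for all $i,j\in N$ with $A_i\neq\emptyset$, there is an $o\in A_i$ such that $d_i(A_i\setminus\{o\})\leq d_i(A_j)$. A lottery is ex-ante EF if $\E[d_i(A_i)]\leq\E[d_i(A_j)]$ for all $i,j\in N$. Without constraints, the two properties are compatible~\citep{AFSV24}.

\begin{theorem}
For every $n\geq4$, there is an instance with $n$ agents, additive costs, and two categories of chores in which no lottery is ex-ante EF and ex-post EF1.
\end{theorem}

\begin{proof}
Let $u_i$ be the utilities of $I(n,1)$. The first category is $C$, with costs $d_i(o)=u_i(b)-u_i(o)>0$. The second category $D$ consists of $n-1$ chores, each of cost $u_i(b)$ for agent $i$. Both caps are one.

In an allocation $A$ of the chores, each agent gets one chore of $C$, and exactly one agent $h$ gets no chore of $D$. Let $A'$ be the allocation of $I(n,1)$ that assigns $C$ in the same way and gives $b$ to $h$. Then
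\[
d_i(A_j)=2u_i(b)-u_i(A'_j)\qquad\text{for all } i,j\in N.
\]
So this correspondence maps ex-ante EF lotteries to ex-ante EF lotteries.

Suppose that $A$ is EF1. Write $A_h=\{a\}$, and let $x$ be the chore of $C$ held by an agent $i\neq h$. Removing $x$ from $A_i$ leaves cost $u_i(b)>d_i(a)$. Therefore EF1 must hold by removing her chore of $D$, which means that $d_i(x)\leq d_i(a)$, or equivalently $u_i(x)\geq u_i(a)$. All bundles of $A'$ other than $A'_h$ are singletons, so $A'$ is EF1. The claim follows from Theorem~\ref{th:main}.
\end{proof}

\section{Possibility Results}

We now show that several features of Theorem~\ref{th:main} are necessary. The statements in this section are simple consequences of the PS-Lottery algorithm of \citet{Aziz20}, and we include them to mark the boundary of the impossibility. We use the following property of that algorithm (Algorithm~1 and Theorem~1 of~\citep{Aziz20}). For $n$ agents with additive utilities and $m$ goods without constraints, it returns an ex-ante EF lottery over EF1 allocations in which every agent gets at most $\lceil m/n\rceil$ goods.

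\begin{theorem}\label{th:pos}
For additive utilities and $c$ categories, there is always a lottery that is ex-ante EF and ex-post EF$c$. There is a lottery that is ex-ante EF and ex-post EF1 whenever $c=1$, or $m\leq n$, or $n=2$.
\end{theorem}

\begin{proof}
Run the PS-Lottery algorithm on each category, and draw from the resulting lotteries independently. Each agent gets at most $\lceil|C_t|/n\rceil\leq k_t$ goods of $C_t$, so the caps are respected. By additivity, the combined lottery is ex-ante EF, and any realized envy is eliminated by removing at most one good per category. This proves the first statement and the case $c=1$.

If $m\leq n$, assign the goods to distinct agents uniformly at random. The lottery is ex-ante EF by symmetry, and it is ex-post EF1 because no bundle has more than one good.

Let $n=2$. Split each category into pairs, after adding a dummy good of utility zero if its size is odd. Giving one good of each pair to each agent respects the caps. If neither good of a pair is strictly preferred by both agents, assign the pair so that each agent weakly prefers her own good. For every other pair $\{o,o'\}$, where both agents strictly prefer $o$, create a virtual good with utilities $\hat u_i=u_i(o)-u_i(o')$. Run the PS-Lottery algorithm on the virtual goods. The agent who gets a virtual good receives the corresponding $o$, and the other agent receives $o'$.

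Let $B$ be the realized allocation of the virtual goods, and let $A$ be the resulting allocation of the real goods. For $\{i,j\}=\{1,2\}$, we have
\[
u_i(A_j)-u_i(A_i)\leq\hat u_i(B_j)-\hat u_i(B_i).
\]
Taking expectations shows that the lottery is ex-ante EF. Since $B$ is EF1, the right-hand side is either non-positive or at most the utility $u_i(o)-u_i(o')$ of some virtual good in $B_j$. In the latter case it is at most $u_i(o)$, and $o\in A_j$. Hence $A$ is EF1.
\end{proof}

Thus, for two categories and $n\geq4$, ex-ante envy-freeness can always be combined with ex-post EF2, whereas it cannot always be combined with any multiplicative approximation of EF1.

\section{Conclusion}

We showed that the two basic existence theorems for EF1 under category constraints and for ex-ante envy-free lotteries over EF1 allocations have no common generalization. The obstruction already appears with four agents, five goods, and a single binding cap. It survives every multiplicative relaxation of EF1, and it carries over to chores, to goods arriving over time, and to non-wasteful allocations under gross substitutes utilities.

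Three questions remain. Firstly, Theorems~\ref{th:main} and~\ref{th:pos} do not cover exactly three agents. Secondly, it would be interesting to know whether ex-ante envy-freeness is compatible with ex-post EF2 for any number of categories. Finally, Theorem~\ref{th:gs} uses non-wastefulness. It does not decide whether ex-ante envy-freeness and ex-post EF1 are compatible for submodular utilities when all goods must be allocated but some may be wasted.

\begin{thebibliography}{99}

\bibitem[Aziz(2020)]{Aziz20}
H.~Aziz. Simultaneously achieving ex-ante and ex-post fairness. In \emph{Proceedings of WINE}, 2020. arXiv:2004.02554.

\bibitem[Aziz(2026)]{Aziz26}
H.~Aziz. Best-of-both-worlds fairness and Pareto optimality. arXiv:2608.08966, 2026.

\bibitem[Aziz et~al.(2024)]{AFSV24}
H.~Aziz, R.~Freeman, N.~Shah, and R.~Vaish. Best of both worlds: Ex ante and ex post fairness in resource allocation. \emph{Operations Research}, 72(4), 2024.

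\bibitem[Aziz et~al.(2026)]{ABL+26}
H.~Aziz, X.~Bu, X.~Lu, S.~Mackenzie, M.~Suzuki, B.~Tao, and T.~Walsh. Best-of-both-worlds fairness for mixed goods and chores. arXiv:2607.10232, 2026.

\bibitem[Barman et~al.(2025)]{BELS25}
S.~Barman, S.~Ebadian, M.~Latifian, and N.~Shah. Fair division with market values. In \emph{Proceedings of AAAI}, 2025.

\bibitem[Benabbou et~al.(2019)]{BCEZ19}
N.~Benabbou, M.~Chakraborty, E.~Elkind, and Y.~Zick. Fairness towards groups of agents in the allocation of indivisible items. In \emph{Proceedings of IJCAI}, 2019.

\bibitem[Biswas and Barman(2018)]{BiBa18}
A.~Biswas and S.~Barman. Fair division under cardinality constraints. In \emph{Proceedings of IJCAI}, 2018. arXiv:1804.09521.

\bibitem[Bogomolnaia and Moulin(2001)]{BoMo01}
A.~Bogomolnaia and H.~Moulin. A new solution to the random assignment problem. \emph{Journal of Economic Theory}, 100(2):295--328, 2001.

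\bibitem[Bu et~al.(2023)]{BLL+23}
X.~Bu, Z.~Li, S.~Liu, J.~Song, and B.~Tao. Fair division with allocator's preference. In \emph{Proceedings of WINE}, 2023.

\bibitem[Budish(2011)]{Budi11}
E.~Budish. The combinatorial assignment problem: Approximate competitive equilibrium from equal incomes. \emph{Journal of Political Economy}, 119(6):1061--1103, 2011.

\bibitem[Cookson et~al.(2025a)]{CES25a}
B.~Cookson, S.~Ebadian, and N.~Shah. Constrained fair and efficient allocations. In \emph{Proceedings of AAAI}, 2025. arXiv:2411.00133.

\bibitem[Cookson et~al.(2025b)]{CES25b}
B.~Cookson, S.~Ebadian, and N.~Shah. Temporal fair division. In \emph{Proceedings of AAAI}, 2025.

\bibitem[Feldman et~al.(2024)]{FMNP24}
M.~Feldman, S.~Mauras, V.~V. Narayan, and T.~Ponitka. Breaking the envy cycle: Best-of-both-worlds guarantees for subadditive valuations. In \emph{Proceedings of ACM EC}, 2024.

\bibitem[Freeman et~al.(2020)]{FSV20}
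R.~Freeman, N.~Shah, and R.~Vaish. Best of both worlds: Ex-ante and ex-post fairness in resource allocation. In \emph{Proceedings of ACM EC}, 2020. arXiv:2005.14122.

\bibitem[Halpern and Shah(2019)]{HaSh19}
D.~Halpern and N.~Shah. Fair division with subsidy. In \emph{Proceedings of SAGT}, 2019.

\bibitem[He et~al.(2019)]{HPPZ19}
J.~He, A.~D. Procaccia, A.~Psomas, and D.~Zeng. Achieving a fairer future by changing the past. In \emph{Proceedings of IJCAI}, 2019.

\bibitem[Lehmann et~al.(2006)]{LLN06}
B.~Lehmann, D.~Lehmann, and N.~Nisan. Combinatorial auctions with decreasing marginal utilities. \emph{Games and Economic Behavior}, 55(2):270--296, 2006.

\bibitem[Lipton et~al.(2004)]{LMMS04}
R.~J. Lipton, E.~Markakis, E.~Mossel, and A.~Saberi. On approximately fair allocations of indivisible goods. In \emph{Proceedings of ACM EC}, 2004.

\end{thebibliography}

\end{document}
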